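\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{remark}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pl}{P_{\mathrm{loss}}}
\newcommand{\Po}{P_{\mathrm{ord}}}
\newcommand{\Prl}{P_{\mathrm{RLC}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Streaming Codes for Channels with Random Erasures: The Minimum Loss Probability up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how rarely a streaming code of rate $R$ can miss a deadline $T$ when packets are erased at random and there is no feedback. We prove two non-asymptotic lower bounds. Both hold for nonlinear and time-varying codes over any alphabet.

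On a memoryless channel, no code reduces the probability of late in-order delivery below that of random linear convolutional codes by more than a factor depending only on $R$. This factor is uniform in the deadline and in the erasure probability, and is at most $5$ when $R=1/2$. For the equivocation of overdue data we find the exact optimum at every deadline.

On Gilbert-Elliott, Fritchman and more general Markov erasure channels, the minimum packet loss probability is $\Theta(T^{-3/2}e^{-TE(R)})$ for an explicit exponent $E(R)$. Random linear codes over a fixed field attain this order. On a given channel, the gain available from any structured design therefore stays bounded as the deadline grows.
\end{abstract}

\section{Introduction}
In interactive audio and video, a retransmitted packet often arrives too late to be played. Such systems rely on forward error correction with a deadline. The designer fixes a rate $R$ and a deadline $T$, and wants to know the smallest probability of missing that deadline on the channel at hand. This paper answers the question, up to constant factors, for the standard statistical models of packet loss.

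Consider a small example with $R=1/2$, $T=2$ and independent erasures of probability $\eps$. A channel that periodically erases two packets out of three cannot support rate $1/2$. Hence, for a time-invariant code, at least one of the three ways of placing two erasures in a window of length three must cause a loss. Each has probability $\eps^2(1-\eps)$. Three erasures also cause a loss, so the loss probability is at least $\eps^2$. Spreading each source packet separately over its window gives about $3\eps^2$. A random linear code (RLC) gives $\eps^2(1+O(\eps))$. We will see that this agreement between a counting bound and the RLC is a general phenomenon.

Much of the theory of streaming codes uses deterministic channel models. Martinian and Sundberg~\cite{MS} treated erasure bursts. Badr, Khisti, Tan and Apostolopoulos~\cite{BKTA} introduced a sliding-window model with both burst and isolated erasures, whose capacity was found in~\cite{Fong,KK}. These models are proxies for statistical channels, on which the resulting codes are then evaluated. For instance, \cite{BKTA} reports simulated loss rates between three and more than ten times below those of an RLC on a Fritchman channel. Without a converse for the statistical channel itself, one cannot tell how much more there is to gain.

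Less is known about such converses. On memoryless channels, the sphere-packing bound limits the exponent in $T$ of every code without feedback~\cite{Pinsker,Sahai}. This leaves sub-exponential factors open, and says little at moderate deadlines or near capacity. Leong, Qureshi and Ho~\cite{LQH} gave a bound for time-invariant codes, which separate coding of packets approaches at small rates and erasure probabilities. The RLC itself is well understood through the information debt of Martinian~\cite{Mthesis} and the exact analysis of Su \emph{et al.}~\cite{Su1}. The same authors showed that on memoryless channels its loss probability carries a factor $T^{-3/2}$, against $T^{-1/2}$ for block codes~\cite{Su2}. To our knowledge it was not known whether some other code does better still.

We establish the following results. Here $C$ is the Shannon capacity and $R<C$ is rational.
\begin{itemize}
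\item On a memoryless channel, the RLC is optimal for in-order delivery up to a factor depending only on $R$. For the packet loss probability the factor is $O(1/(C-R))$. Both statements hold for every deadline and erasure probability (Theorem~\ref{thm:main}).
\item The minimum equivocation of overdue data has a closed form, which one RLC approaches at all deadlines simultaneously (Theorem~\ref{thm:exact}).
\item On Markov erasure channels, including those used in~\cite{BKTA}, the minimum loss probability is of order $T^{-3/2}e^{-TE(R)}$ (Theorem~\ref{thm:markov}).
\end{itemize}

The main new ingredients are two converses. The first takes the periodic erasure channel of~\cite{MS,BKTA}, reveals the past source to the decoder as in~\cite{Pinsker,Sahai}, and averages over all periodic patterns at once. It matches the RLC because of the classical cycle lemma~\cite{Spitzer,Takacs}. The second accounts for the part of each received packet that tells the decoder nothing new. Without feedback this waste is positively correlated with successful decoding, and that correlation supplies the factor needed near capacity.

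The bounds are also easy to use. On a memoryless channel each requires one binomial sum, and in the examples of Section~\ref{sec:num} they locate the optimum within a factor of $1.8$. For analyses of in-order delay under particular coding schemes, see~\cite{Joshi,Karzand}.

\section{System Model}
At each time $i\ge1$ the encoder receives a source packet $s[i]\in\mathcal S$ and sends
\begin{equation}
x[i]=f_i(s[1],\ldots,s[i])\in\mathcal X .
\end{equation}
The alphabets are finite and the maps $f_i$ are arbitrary. The rate is $R=\log|\mathcal S|/\log|\mathcal X|$. We write $s[a{:}b]$ for $(s[a],\ldots,s[b])$ and $x[A]$ for $(x[j])_{j\in A}$.

The channel is a stationary process $e_1,e_2,\ldots$, independent of the source. Packet $x[i]$ is received if $e_i=1$ and erased if $e_i=0$. The output $y[i]$ shows which of the two occurred. We put
\[
C=\Pr(e_i=1),\qquad \delta=C-R,
\]
and assume $R>0$ and $\delta>0$. The channel is \emph{memoryless} if the $e_i$ are independent, and then $C=1-\eps$ with $\eps>0$. For a pattern $e\in\{0,1\}^d$, let $|e|$ be its number of ones and $\Pr(e)$ its probability in $d$ consecutive slots.

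Under a given erasure pattern, $s[i]$ is \emph{recovered by time} $t$ if it is a function of the packets received up to time $t$. We consider two criteria:
\begin{align*}
\Pl(T)&=\sup_i\Pr\big(s[i]\text{ not recovered by }i+T\big),\\
\Po(T)&=\sup_i\Pr\big(s[1{:}i]\text{ not all recovered by }i+T\big).
\end{align*}
The first suits applications that skip a late packet. The second suits applications that deliver packets in order and stall until a missing one arrives. Clearly $\Pl\le\Po$.

Entropies are computed for independent uniform source packets and to the base $|\mathcal X|$. Thus $H(s[i])=R$ and $H(x[i])\le1$. The equivocation of overdue data is
\[
U(T)=\sup_i H\big(s[1{:}i]\,\big|\,y[1{:}i+T]\big).
\]
We write $\Pl^*$, $\Po^*$ and $U^*$ for the infima over all codes of rate $R$ and all alphabets. All other logarithms are natural.

\begin{remark}
As is usual for erasure codes, a pattern counts as a success only if decoding works for every source sequence. For a linear code, whether a packet is determined never depends on the source values.
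\end{remark}

\section{Equivocation and Waste Metrics}
\label{sec:conv}
The first metric measures what remains unknown about one source packet when all earlier ones are given.

\begin{defn}[Window Equivocation]
For $e\in\{0,1\}^d$ let
\[
g_i(e)=H\big(s[i]\,\big|\,s[1{:}i-1],\ (x[i+j-1])_{j:\,e_j=1}\big),
\]
and let $\bar g_i(d)=\sum_e\Pr(e)g_i(e)$.
\end{defn}

Channel packets sent before time $i$ are functions of $s[1{:}i-1]$, so conditioning on them as well would not change $g_i(e)$. A weight $\mu\ge0$ on $\{0,1\}^d$ is called \emph{cyclic} if it is invariant under cyclic shifts. For such a weight define
\begin{equation}
\Gamma_\mu(d)=\sum_e\mu(e)\Big(R-\frac{|e|}{d}\Big)^{+}.
\end{equation}

\begin{thm}[Averaged Periodic Bound]
\label{thm:per}
Let $\mu$ be cyclic with $\mu(e)\le\Pr(e)$ for all $e\in\{0,1\}^d$. Every code of rate $R$ satisfies, for all $L\ge1$,
\begin{equation}
\frac1L\sum_{i=1}^L\bar g_i(d)\ge\Gamma_\mu(d)-\frac dL .
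\label{eq:per}
\end{equation}
In particular, for $d=T+1$ we have $\Pl(T)\ge\Gamma_\mu(d)/R$.
\end{thm}

\begin{IEEEproof}
Fix $e$ and let $e^{(0)},\ldots,e^{(d-1)}$ be its cyclic shifts. Repeat one of the shifts periodically, and let $A$ be the set of received slots in $[1,L+d-1]$. By the chain rule,
\begin{align*}
RL&\le|A|+H(s[1{:}L]\mid x[A])\\
&\le|A|+\sum_{i=1}^L g_i(\text{pattern in }[i,i+d-1]).
\end{align*}
Add these inequalities over the $d$ shifts. Each slot is received in $|e|$ of them, and each window $[i,i+d-1]$ sees every shift once. Therefore
\[
dRL\le|e|(L+d-1)+\sum_{i=1}^L\sum_{r=0}^{d-1}g_i(e^{(r)}).
\]
Since $g_i\ge0$, this gives
\[
\frac1L\sum_{i=1}^L\frac1d\sum_{r=0}^{d-1}g_i(e^{(r)})\ge\Big(R-\frac{|e|}{d}\Big)^+-\frac dL .
\]
Multiply by $\mu(e)$ and sum over $e$. As $\mu$ is cyclic, the left side becomes $L^{-1}\sum_i\sum_e\mu(e)g_i(e)$. Using $\mu\le\Pr$ we obtain~\eqref{eq:per}.

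Now let $d=T+1$. If $s[i]$ is recovered by time $i+T$, then $g_i$ vanishes on the pattern in $[i,i+T]$. In all cases $g_i\le R$. Hence $\bar g_i(d)\le R\,\Pl(T)$, and we let $L\to\infty$.
\end{IEEEproof}

On a memoryless channel we can take $\mu=\Pr$. Dropping the subscript, we get
\begin{equation}
\Gamma(d)=\Ex\Big(R-\frac{N_d}{d}\Big)^+,\qquad N_d\sim\mathrm{Bin}(d,C).
\label{eq:Gamma}
\end{equation}

\begin{remark}
The proof bounds the long-run average loss probability, and not only its supremum over $i$. On a memoryless channel the loss bound also survives feedback that comes too late. Suppose that $x[j]$ may depend on the erasures before time $j-T$. Then the packets in $[i,i+T]$ depend only on erasures before time $i$. Replacing the feedback by an independent copy therefore leaves the mean of $g_i$ unchanged. For each value of that copy the code has no feedback, so~\eqref{eq:per} applies.
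\end{remark}

Near capacity, Theorem~\ref{thm:per} is too weak for in-order delivery, because it does not see how long a failure lasts. A second metric captures this. For the rest of this section the channel is memoryless, and $A_t$ denotes the set of received slots before time $t$.

\begin{defn}[Waste]
For $0\le a<t$ let
\[
\omega_{a,t}(A)=1-H\big(x[t]\,\big|\,s[1{:}a],\,x[A]\big),
\]
and let $w(a,t)=C\,\Ex[\omega_{a,t}(A_t)]$.
\end{defn}

Thus $w(a,t)$ is the mean unused capacity in slot $t$ for a receiver that has been given $s[1{:}a]$. The actual receiver has $a=0$. We use two standard results on functions of $L$ independent bits.

\begin{fact}[Harris~\cite{Harris}]
\label{fact:harris}
If $f$ and $h$ are nondecreasing in every bit, then $\Ex[fh]\ge\Ex[f]\,\Ex[h]$.
\end{fact}

\begin{fact}[Efron-Stein, see {\cite[Ch.~3]{BLM}}]
\label{fact:es}
If changing one bit changes $f$ by at most $1$, then $\mathrm{Var}(f)\le L$.
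\end{fact}

\begin{thm}[Waste Bound]
\label{thm:waste}
On a memoryless channel, every code of rate $R$ satisfies
\begin{equation}
\Po(T)\ge\frac{\Gamma(T+1)}{\delta+\Gamma(T+1)} .
\label{eq:waste}
\end{equation}
\end{thm}

\begin{IEEEproof}
Let $d=T+1$ and $p=\Po(T)$. We may assume $p<1$. For $0\le a\le t$ put
\[
D(a,t)=H\big(s[a+1{:}t]\,\big|\,s[1{:}a],\,y[1{:}t]\big).
\]
In slot $t>a$ the new source packet adds $R$ to this uncertainty. The channel output then removes $C-w(a,t)$. Together with the chain rule, this yields
\begin{align}
D(a,t)&=D(a,t-1)-\delta+w(a,t),\label{eq:D1}\\
D(a,t)&=\bar g_{a+1}(t-a)+D(a+1,t).\label{eq:D2}
\end{align}

We first compute the waste of the actual receiver. By~\eqref{eq:D1},
\[
\sum_{t=1}^L w(0,t)=\delta L+D(0,L).
\]
Here $D(0,L)$ is the mean of $f(A)=H(s[1{:}L]\mid x[A])$ over the received set $A\subseteq[1,L]$. Adding one slot to $A$ changes $f$ by at most $1$. With probability at least $1-p$, the packets $s[1{:}L-T]$ are recovered by time $L$, and then $f\le RT$. Fact~\ref{fact:es} and Chebyshev's inequality give $D(0,L)\le RT+\sqrt{L/(1-p)}$. Hence
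\begin{equation}
\sum_{t=1}^L w(0,t)=\delta L+o(L).
\label{eq:real}
\end{equation}

Next consider a receiver that is given $s[1{:}t-d]$. By~\eqref{eq:D1} and~\eqref{eq:D2}, for $t>d$,
\begin{align*}
w(t-d,t)={}&\delta+\bar g_{t-d+1}(d)\\
&+D(t-d+1,t)-D(t-d,t-1).
\end{align*}
The last two terms lie in $[0,Rd]$ and telescope when we sum over $t$. By Theorem~\ref{thm:per},
\begin{equation}
\sum_{t=d+1}^L w(t-d,t)\ge\big(\delta+\Gamma(d)\big)L-o(L).
\label{eq:genie}
\end{equation}

Finally we compare the two receivers. Let $Z(A)$ equal $1$ if $s[1{:}t-d]$ is a function of $x[A]$, and $0$ otherwise. When $Z(A)=1$ the side information is redundant. Since waste is nonnegative, it follows that
\[
\omega_{0,t}(A)\ge Z(A)\,\omega_{t-d,t}(A)\quad\text{for every }A.
\]
The transmitted packets do not depend on $A$, so both factors on the right are nondecreasing in $A$. Also $\Ex Z(A_t)\ge1-p$, because $t-1=(t-d)+T$. Fact~\ref{fact:harris} gives
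\[
w(0,t)\ge(1-p)\,w(t-d,t).
\]
Summing over $t$ and using~\eqref{eq:real} and~\eqref{eq:genie}, we obtain $\delta\ge(1-p)(\delta+\Gamma(d))$. This is~\eqref{eq:waste}.
\end{IEEEproof}

\section{Random Linear Codes}
\label{sec:rlc}
We now show that the bounds of Section~\ref{sec:conv} are tight up to constants. From here on $R=k/n$ with integers $0<k<n$.

\subsection{Construction}
Let $\mathcal S=\mathbb F_q^k$ and $\mathcal X=\mathbb F_q^n$. Draw $\bG_0,\bG_1,\ldots$ independently and uniformly from $\mathbb F_q^{k\times n}$, and send
\[
x[i]=\sum_{j=0}^{i-1}s[i-j]\,\bG_j .
\]
The decoder solves the linear equations that it has received. This is the usual time-invariant ensemble with unbounded memory; see, e.g., \cite{SH}. We write $g(e)$ for $g_i(e)$, which no longer depends on $i$.

For a pattern $e$ of length $d$ define
\[
S_j=Rj-\sum_{l\le j}e_l,\qquad I(e)=\min_{1\le j\le d}S_j .
\]
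Let $I_d$ be the value of $I$ on a random pattern of length $d$, and let $u_d=\Pr(I_d>0)$. The next two statements are of a standard kind, and we include their short proofs.

\begin{prop}
\label{prop:rank}
For every pattern $e$ and integer $m\ge1$, over the choice of the code,
\[
\Pr\big(n\,g(e)\ge m\big)\le\frac{q^{nI(e)}}{q^m-1}.
\]
\end{prop}

\begin{IEEEproof}
Consider the space of source strings whose channel packets vanish in all received slots of $e$. The number $n\,g(e)$ is the dimension of the projection of this space on $s[1]$. Choose $j$ with $S_j=I(e)$. If $n\,g(e)\ge m$, then at least $q^m-1$ strings $s[1{:}j]$ with $s[1]\ne0$ vanish in the received slots of $[1,j]$.

For a fixed string with $s[1]\ne0$, the packet $x[l]$ is $s[1]\bG_{l-1}$ plus a function of earlier matrices. So $x[1],\ldots,x[j]$ are independent and uniform. The expected number of such vanishing strings is at most $q^{kj-n\sum_{l\le j}e_l}=q^{nS_j}$. Markov's inequality completes the proof.
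\end{IEEEproof}

\begin{fact}[Cycle lemma, cf.~\cite{Spitzer,Takacs}]
\label{fact:cycle}
Every cyclic weight $\mu$ on $\{0,1\}^d$ satisfies
\[
\sum_e\mu(e)I(e)^+=\Gamma_\mu(d),\qquad\sum_{e:\,I(e)>0}\mu(e)\le n\,\Gamma_\mu(d).
\]
\end{fact}

\begin{IEEEproof}
For the first claim it suffices to show that $\sum_r I(e^{(r)})^+=S_d^+$ for each $e$. If $S_d\le0$, every term is zero. Otherwise extend $e$ periodically, set $S_0=0$, and let $m_r=\min_{j\ge r}S_j$. Then
\[
m_{r+1}-m_r=(m_{r+1}-S_r)^+=I(e^{(r)})^+ .
\]
The sum over $0\le r<d$ equals $m_d-m_0=S_d$. The second claim follows because $I(e)$ is a multiple of $1/n$.
\end{IEEEproof}

For the rest of this section the channel is memoryless. Let $W_t$ be the stationary solution of
\[
W_t=(W_{t-1}+R-e_t)^+,
\]
which is the information debt of~\cite{Mthesis}. Let $p_0=\Pr(W_t=0)$, and let $\Prl(T)$ be the probability that the debt is positive in $T+1$ given consecutive slots. Conditioning on the last slot with zero debt gives
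\begin{equation}
\Prl(T)=p_0\sum_{j>T}u_j .
\label{eq:prlc}
\end{equation}
The debt has finite mean, so stationarity implies $\delta=\Ex(e_t-R-W_{t-1})^+$. Restricting this expectation to $W_{t-1}=0$, we get
\begin{equation}
p_0\le\frac{\delta}{C(1-R)} .
\label{eq:p0}
\end{equation}

\begin{prop}
\label{prop:ach}
There is a constant $c=c(k,n,\eps)$ such that, for every $q$, some code in the ensemble satisfies for all $T\ge0$
\[
\Po(T)\le\Prl(T)+\frac cq,\qquad U(T)\le\sum_{d>T}\Gamma(d)+\frac cq .
\]
\end{prop}

\begin{IEEEproof}
Call a pattern $e$ \emph{exceptional} for a code if $g(e)>I(e)^+$. Apply Proposition~\ref{prop:rank} with $m=nI(e)^++1$. A pattern of length $d$ is exceptional with probability at most
\[
\frac{\min(1,q^{nI(e)})}{q-1}\le\frac{\min(1,2^{nS_d})}{q-1}.
\]
Since $R<C$, the Chernoff bound gives $\sum_d\Ex\min(1,2^{nS_d})<\infty$. Hence for some code the exceptional patterns of all lengths have total probability at most $c/q$.

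Suppose that $s[1{:}i]$ is not recovered by time $i+T$. Then some source string with first nonzero packet at a time $a\le i$ vanishes in all received slots up to $i+T$. So $g>0$ on the pattern in $[a,i+T]$. Unless this pattern is exceptional it has $I>0$, and then $W_t>0$ for all $t\in[i,i+T]$. This proves the first bound.

By the chain rule,
\begin{equation}
H\big(s[1{:}i]\,\big|\,y[1{:}i+T]\big)=\sum_{a=1}^i\bar g_a(T+1+i-a).
\label{eq:chain}
\end{equation}
We have $g\le I^+$ on patterns that are not exceptional, and $g\le1$ always. The second bound now follows from Fact~\ref{fact:cycle}.
\end{IEEEproof}

\subsection{Minimum Equivocation}
\begin{thm}[Exact Equivocation]
\label{thm:exact}
On a memoryless channel, for every $T\ge0$,
\[
U^*(T)=\sum_{d>T}\Ex\Big(R-\frac{N_d}{d}\Big)^+ .
\]
\end{thm}

\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:ach} with $q\to\infty$. For the lower bound, note that~\eqref{eq:chain} holds for every code. Average it over $i\le L$ and keep only the windows of length at most $d_0$. This gives
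\[
U(T)\ge\sum_{d=T+1}^{d_0}\frac1L\sum_{a=1}^{L-d_0}\bar g_a(d).
\]
Apply~\eqref{eq:per}, let $L\to\infty$, and then let $d_0\to\infty$.
\end{IEEEproof}

\subsection{Rate One Half}
To compare probabilities we must bound~\eqref{eq:prlc} in terms of $\Gamma(T+1)$. At rate $1/2$ the constant is explicit.

\begin{prop}
\label{prop:half}
For $R=1/2$ and all $T\ge0$,
\[
\Prl(T)\le\frac{2\,\Gamma(T+1)}{(1-\eps)\,\delta}\le\frac{4\,\Gamma(T+1)}{\delta}.
\]
\end{prop}

\begin{IEEEproof}
The walk $2S_j$ has steps $\pm1$. Counting first returns to zero gives, for $j\ge1$,
\begin{equation}
u_j=\sum_{l:\,2l>j}\mathrm{Cat}_{l-1}\big(\eps(1-\eps)\big)^l,
\label{eq:cat}
\end{equation}
where $\mathrm{Cat}_l=\binom{2l}{l}/(l+1)$. Since $\mathrm{Cat}_l\le4\,\mathrm{Cat}_{l-1}$, we have
\[
u_{j+2}\le4\eps(1-\eps)u_j=(1-4\delta^2)u_j .
\]
Also $u_{j+1}\le u_j$. Therefore $\sum_{j>T}u_j\le u_{T+1}/(2\delta^2)$, which is at most $\Gamma(T+1)/\delta^2$ by Fact~\ref{fact:cycle}. Now use~\eqref{eq:prlc}, \eqref{eq:p0} and $\eps<1/2$.
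\end{IEEEproof}

\begin{remark}
At rate $1/2$, Theorem~\ref{thm:per} and Proposition~\ref{prop:half} show that no code has a loss probability below $\Prl$ by more than the factor $2/((1-\eps)(1-2\eps))$. The limiting value $2$ is attained at $T=1$, where repetition loses $\eps^2$ and $\Prl\sim2\eps^2$ as $\eps\to0$. For even $T$ there is no gap to leading order. Indeed $u_{T+1}\le\Pl^*\le\sum_{j>T}u_j$, so~\eqref{eq:cat} gives
\[
\Pl^*(T)=(1+O(\eps))\,\mathrm{Cat}_{T/2}\,\eps^{T/2+1}\qquad(\eps\to0).
\]
\end{remark}

\subsection{General Rates}
In this subsection the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $R$.

\begin{prop}
\label{prop:gen}
There is a constant $K=K(R)$ such that $\Prl(T)\le K\,\Gamma(T+1)/\delta$ for all $T\ge0$ and all $0<\eps<1-R$.
\end{prop}

\begin{IEEEproof}
Define
\begin{align*}
E&=R\log\frac RC+(1-R)\log\frac{1-R}{\eps},\\
\lambda&=\log\Big(1+\frac\delta R\Big)+\log\Big(1+\frac\delta\eps\Big),
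\end{align*}
and put $\ell=1+1/\lambda$. Then $\lambda\gtrsim\delta$. Pinsker's inequality gives $E\ge2\delta^2$. If $\xi=R-B$ with $B\sim\mathrm{Bernoulli}(R)$, then $E=\log\Ex e^{-\lambda\xi}$, so Hoeffding's lemma gives $E\le\lambda^2/8$.

Let $r_j=\lceil Rj\rceil-1$ and $\theta_j=Rj-r_j\in[1/n,1]$, and put
\begin{equation}
a_j=\Big(\frac CR\Big)^{r_j}\Big(\frac{\eps}{1-R}\Big)^{j-r_j}=e^{-jE-\lambda\theta_j}.
\label{eq:aj}
\end{equation}
Let $b_j$ be the mass function of $\mathrm{Bin}(j,R)$. Changing the measure in~\eqref{eq:Gamma} gives
\[
\Gamma(j)=\frac{a_j}{j}\sum_{m=0}^{r_j}(\theta_j+m)\,e^{-\lambda m}\,b_j(r_j-m).
\]
By Stirling's formula, $b_j\lesssim j^{-1/2}$ everywhere, and $b_j(r_j-m)\gtrsim j^{-1/2}$ for $0\le m\le\min(r_j,\sqrt j)$. For an upper bound use $\sum_{m\ge0}(1+m)e^{-\lambda m}\le\ell^2$. For a lower bound keep the terms with $m\le\min(r_j,\sqrt j,1/\lambda)$, and note that $r_j+1\ge R\sqrt j$. We obtain
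\begin{equation}
a_j\,j^{-3/2}\min(j,\ell^2)\lesssim\Gamma(j)\lesssim a_j\,j^{-3/2}\ell^2 .
\label{eq:order}
\end{equation}

Let $d=T+1$. Suppose first that $\lambda\sqrt d<1$. Then $a_d\ge e^{-9/8}$ and $\ell^2>d$. Hence $\Gamma(d)\gtrsim d^{-1/2}>\lambda\gtrsim\delta$, and the claim follows from $\Prl\le1$.

Suppose next that $\lambda\sqrt d\ge1$. Then $\ell^2\le4d$, so the two sides of~\eqref{eq:order} are of the same order at $j=d$. From~\eqref{eq:aj} we have $a_{j+1}\le a_j/R$ and $a_{j+n}=e^{-nE}a_j$. Consequently
\[
\sum_{j\ge d}a_j\lesssim\frac{a_d}{1-e^{-nE}}\lesssim\frac{a_d}{\delta^2},
\]
and so $\sum_{j\ge d}\Gamma(j)\lesssim\Gamma(d)/\delta^2$. Fact~\ref{fact:cycle} gives $u_j\le n\Gamma(j)$, and~\eqref{eq:p0} gives $p_0\lesssim\delta$. Substituting in~\eqref{eq:prlc} proves the claim.
\end{IEEEproof}

\begin{thm}[Optimality of Random Linear Codes]
\label{thm:main}
For every rational $R\in(0,1)$ there is a constant $K$ such that, for all $0<\eps<1-R$ and all $T\ge0$,
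\begin{align}
\frac{1}{K+1}\,\Prl(T)&\le\Po^*(T)\le\Prl(T),\\
\frac{C-R}{KR}\,\Prl(T)&\le\Pl^*(T)\le\Prl(T).
\end{align}
For $R=1/2$ one can take $K=4$.
\end{thm}

\begin{IEEEproof}
The upper bounds follow from Proposition~\ref{prop:ach} with $q\to\infty$. Let $\gamma=\Gamma(T+1)/\delta$. By Propositions~\ref{prop:half} and~\ref{prop:gen},
\[
\Prl(T)\le\min(1,K\gamma)\le(K+1)\frac{\gamma}{1+\gamma}.
\]
Theorem~\ref{thm:waste} gives $\Po^*\ge\gamma/(1+\gamma)$, and Theorem~\ref{thm:per} gives $\Pl^*\ge\delta\gamma/R$.
\end{IEEEproof}

\begin{remark}
We have $\lambda\asymp\delta$ when $\delta\le(1-R)/2$, and hence $\ell\asymp1/\delta$ for all $\eps$. The proofs above therefore give one formula covering all deadlines and erasure probabilities:
\[
\Po^*(T)\asymp\min\bigg\{1,\ \frac{a_{T+1}}{\big(\delta^2(T+1)\big)^{3/2}}\bigg\}.
\]
In particular, without feedback, the deadline needed to reach a fixed small stall probability is of order $(C-R)^{-2}$ as $C-R\to0$.
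\end{remark}

\section{Numerical Results - Memoryless Channel}
\label{sec:num}
Table~\ref{tab:num} evaluates the formulas for $R=1/2$ and $\eps=0.1$. The last row is the loss probability $\Pr(N_{T+1}<R(T+1))$ of the scheme that spreads each source packet over its $T+1$ slots with a separate MDS code, as in~\cite{LQH}.

\begin{table}[!htb]
\centering
\begin{tabular}{l|c|c|c}\hline
 & $T=12$ & $T=20$ & $T=40$\\\hline
Bound on $\Pl$ & $8.96\cdot10^{-6}$ & $7.71\cdot10^{-8}$ & $1.08\cdot10^{-12}$\\
Bound on $\Po$ & $1.12\cdot10^{-5}$ & $9.64\cdot10^{-8}$ & $1.35\cdot10^{-12}$\\
$\Prl$ & $1.47\cdot10^{-5}$ & $1.32\cdot10^{-7}$ & $1.94\cdot10^{-12}$\\
Separate MDS & $9.93\cdot10^{-5}$ & $1.35\cdot10^{-6}$ & $3.64\cdot10^{-11}$\\\hline
\end{tabular}
\caption{Lower bounds of Theorems~\ref{thm:per} and~\ref{thm:waste}, and two codes.}
\label{tab:num}
\end{table}

At these deadlines the RLC is within a factor of $1.8$ of every code for packet loss, and within $1.5$ for in-order delivery. Separate coding has the same exponent, but falls behind by a factor that grows linearly in $T$.

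\section{Gilbert-Elliott and Fritchman Channel Models}
Let a stationary Markov chain on a finite state space have a primitive transition matrix $\bP$ and stationary distribution $\pi$. In state $\sigma$ the packet is erased with probability $\eps_\sigma\in(0,1]$, independently of everything else. We assume that some $\eps_\sigma$ is less than $1$. Define
\[
\bM_0=\bP\diag(\eps_\sigma),\qquad\bM_1=\bP\diag(1-\eps_\sigma).
\]
For a pattern $e$ write $\bM_e=\bM_{e_1}\cdots\bM_{e_d}$, so that $\Pr(e)=\pi\bM_e\mathbf 1$. Let $\rho(z)$ be the Perron root of $\bM(z)=\bM_0+z\bM_1$, and put
\begin{equation}
E(R)=\max_{0<z\le1}\big[R\log z-\log\rho(z)\big].
\label{eq:ER}
\end{equation}
The bracket tends to $-\infty$ as $z\to0$. At $z=1$ it vanishes and has derivative $R-C<0$. So $E(R)>0$, and the maximum is attained at some $z_0\in(0,1)$ with $z_0\rho'(z_0)/\rho(z_0)=R$.

The weight $e\mapsto\tr\bM_e$ is cyclic. Let $\Gamma_{\tr}(d)$ be the corresponding sum $\Gamma_\mu(d)$.

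\begin{prop}
\label{prop:llt}
As $d\to\infty$, $\Gamma_{\tr}(d)=\Theta(d^{-3/2}e^{-dE(R)})$.
\end{prop}

\begin{IEEEproof}
Put $p_d(m)=z_0^m\rho(z_0)^{-d}\sum_{|e|=m}\tr\bM_e$. Then
\[
\Gamma_{\tr}(d)=\frac{e^{-dE(R)}}{d}\sum_{m<Rd}(Rd-m)\,z_0^{Rd-m}\,p_d(m).
\]
Since $z_0<1$, it suffices to show that $p_d(m)=O(d^{-1/2})$ uniformly in $m$, and that $p_d(m)=\Omega(d^{-1/2})$ when $|m-Rd|\le2$. By Fourier inversion,
\[
p_d(m)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\tr\big(\bM(z_0e^{\mathrm i\phi})^d\big)}{\rho(z_0)^d}\,e^{-\mathrm im\phi}\,d\phi .
\]
The entries of $\bM(z_0e^{\mathrm i\phi})$ are bounded in modulus by those of $\bM(z_0)$. In a column with $0<\eps_\sigma<1$ they are smaller by a factor of at most $1-c\phi^2$, for some $c>0$. The Perron root of an irreducible matrix has a positive derivative in each entry. Hence the spectral radius of $\bM(z_0e^{\mathrm i\phi})$ is at most $\rho(z_0)e^{-c'\phi^2}$ for some $c'>0$. The integrand is thus $O(e^{-c'd\phi^2})$, which gives the upper bound.

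Near $\phi=0$, primitivity implies that one simple eigenvalue dominates the trace. It equals
\[
\rho(z_0)\exp\big(\mathrm iR\phi-v\phi^2/2+O(\phi^3)\big),
\]
and $v>0$ by the bound just proved. Rescale $\phi$ by $\sqrt d$ and use dominated convergence. For $|m-Rd|\le2$ this gives $\sqrt d\,p_d(m)\to(2\pi v)^{-1/2}$.
\end{IEEEproof}

\begin{thm}[Minimum Loss on Markov Channels]
\label{thm:markov}
For every such channel and every rational $R\in(0,C)$, as $T\to\infty$, both $\Pl^*(T)$ and $\Po^*(T)$ are
\[
\Theta\big(T^{-3/2}e^{-TE(R)}\big).
\]
This order is attained by the ensemble of Section~\ref{sec:rlc} over any fixed field with $q^k>1/\eps_{\min}$, where $\eps_{\min}=\min_\sigma\eps_\sigma$.
\end{thm}

\begin{IEEEproof}
Let $\pi_{\min}=\min_\sigma\pi_\sigma$. As $\bM_e$ is nonnegative,
\[
\pi_{\min}\tr\bM_e\le\pi\bM_e\mathbf 1=\Pr(e).
\]
Theorem~\ref{thm:per} therefore gives
\begin{equation}
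\Pl^*(T)\ge\frac{\pi_{\min}}{R}\,\Gamma_{\tr}(T+1),
\label{eq:mconv}
\end{equation}
and Proposition~\ref{prop:llt} yields the lower bound.

For the upper bound, choose $h$ such that all entries of $\bM_0^h$ are at least some $\eta>0$. This is possible because $\bP$ is primitive and $\eps_{\min}>0$. Then
\[
\Pr(e)\le\mathbf 1^{\mathsf T}\bM_e\mathbf 1\le\eta^{-1}\tr(\bM_e\bM_0^h).
\]
If $I(e)>0$, then $e$ followed by $h$ erasures also has $I>0$. By Fact~\ref{fact:cycle} and Proposition~\ref{prop:llt},
\begin{equation}
u_j\le\frac n\eta\,\Gamma_{\tr}(j+h)=O\big(j^{-3/2}e^{-jE(R)}\big).
\label{eq:uj}
\end{equation}

As in the proof of Proposition~\ref{prop:ach}, an in-order failure requires $g>0$ on some window of length $j>T$ ending at the deadline. By Proposition~\ref{prop:rank} with $m=1$, the ensemble average of $\Po(T)$ is at most
\[
\sum_{j>T}\Ex\min(1,q^{nI_j})\le\sum_{j>T}\sum_{m\ge0}q^{-m}\Pr(nI_j\ge-m).
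\]
Take a pattern with $nI\ge-m$ and put $l=\lfloor m/k\rfloor+1$ erasures in front of it. The new pattern has $I>0$, and its probability is at least $\eps_{\min}^l$ times that of the old one. Hence
\[
\Pr(nI_j\ge-m)\le\eps_{\min}^{-l}\,u_{j+l}\le\eps_{\min}^{-1-m/k}\,u_j .
\]
The sum over $m$ converges when $q^k>1/\eps_{\min}$. The ensemble average is therefore $O(\sum_{j>T}u_j)$, and~\eqref{eq:uj} completes the proof.
\end{IEEEproof}

The Fritchman model~\cite{Fritchman} used in~\cite{BKTA} has one good state, with erasure probability $\eps\in(0,1)$, and $N$ error states that erase every packet. The good state is left with probability $\alpha\in(0,1)$. The error states are visited in order, and each is left with probability $\beta\in(0,1)$. The case $N=1$ is the Gilbert-Elliott model~\cite{Gilbert,Elliott}. Theorem~\ref{thm:markov} applies to both. Solving the eigenvector equations shows that $\rho(z)$ in~\eqref{eq:ER} is the unique root $\rho>1-\beta$ of
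\[
\rho=\big(\eps+(1-\eps)z\big)\bigg[1-\alpha+\alpha\Big(\frac{\beta}{\rho-1+\beta}\Big)^{N}\bigg].
\]

\begin{remark}
Theorem~\ref{thm:markov} is consistent with the gains over the RLC observed in~\cite{BKTA}. The constants depend on the channel, and the factor $\pi_{\min}$ in~\eqref{eq:mconv} is small when bursts are rare. The theorem shows that on a fixed channel and at a fixed rate, no design can turn such a gain into a better exponent, or even into a factor that grows without bound in $T$.
\end{remark}

\section{Conclusion}
We have given non-asymptotic converses for streaming over random erasure channels and matched them with random linear codes. On memoryless channels they determine the minimum equivocation exactly. They also determine the minimum in-order failure probability up to a factor that is uniform in the deadline and the erasure probability. On Markov channels they determine the minimum loss probability up to a factor independent of the deadline.

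Several questions remain open. We have not found the exact constants, and we do not know whether random linear codes are exactly optimal for in-order delivery on memoryless channels. For the packet loss probability, our bounds differ by a factor of order $1/(C-R)$ near capacity. Theorem~\ref{thm:waste} concerns the worst position in the stream, and a version for the time average of a time-varying code would need a further argument. Finally, the codes used here have unbounded memory, and the constants for channels with rare long bursts leave room for structured designs at short deadlines.

\begin{thebibliography}{99}
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{BKTA} A.~Badr, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Streaming codes for channels with burst and isolated erasures,'' arXiv:1208.0072, 2012.
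\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' arXiv:1801.04241, 2018.
\bibitem{KK} M.~N. Krishnan and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' arXiv:1801.05919, 2018.
\bibitem{Pinsker} M.~S. Pinsker, ``Bounds on the probability and of the number of correctable errors for nonblock codes,'' \emph{Probl. Peredachi Inf.}, vol.~3, 1967.
\bibitem{Sahai} A.~Sahai, ``Why do block length and delay behave differently if feedback is present?'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{LQH} D.~Leong, A.~Qureshi, and T.~Ho, ``On coding for real-time streaming under packet erasures,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{Mthesis} E.~Martinian, ``Dynamic information and constraints in source and channel coding,'' Ph.D. dissertation, MIT, 2004.
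\bibitem{Su1} P.-W. Su, Y.-C. Huang, S.-C. Lin, I.-H. Wang, and C.-C. Wang, ``Random linear streaming codes in the finite memory length and decoding deadline regime, Part I: Exact analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{Su2} P.-W. Su, Y.-C. Huang, S.-C. Lin, I.-H. Wang, and C.-C. Wang, ``Detailed asymptotics of the delay-reliability tradeoff of random linear streaming codes,'' in \emph{Proc. IEEE ISIT}, 2023.
\bibitem{Spitzer} F.~Spitzer, ``A combinatorial lemma and its application to probability theory,'' \emph{Trans. Amer. Math. Soc.}, vol.~82, 1956.
\bibitem{Takacs} L.~Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\bibitem{Joshi} G.~Joshi, Y.~Kochman, and G.~W. Wornell, ``On playback delay in streaming communication,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{Karzand} M.~Karzand, D.~J. Leith, J.~Cloud, and M.~M\'edard, ``Design of FEC for low delay in 5G,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~35, 2017.
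\bibitem{Harris} T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, 1960.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{SH} R.~T. Sukhavasi and B.~Hassibi, ``Linear time-invariant anytime codes for control over noisy channels,'' \emph{IEEE Trans. Autom. Control}, vol.~61, 2016.
\bibitem{Fritchman} B.~D. Fritchman, ``A binary channel characterization using partitioned Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, 1967.
\bibitem{Gilbert} E.~N. Gilbert, ``Capacity of a burst-noise channel,'' \emph{Bell Syst. Tech. J.}, vol.~39, 1960.
\bibitem{Elliott} E.~O. Elliott, ``Estimates of error rates for codes on burst-noise channels,'' \emph{Bell Syst. Tech. J.}, vol.~42, 1963.
\end{thebibliography}
\end{document}
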